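# All-loop RG flow of the λ-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The β-function of the integrable λ-model on a general group $G$ or symmetric space $G/H$ is known to 2 loops. We determine it to all orders in $1/k$, exactly in $\lambda$ and for any rank. On the extended configuration space each loop coefficient is a rational function of the coupling, and we show that the scheme-independent content of the flow consists of four residues of the 1-form $d\lambda/\beta$. For a symmetric space these follow from exact conformal dimensions. For a group one more relation is needed, which we derive from a conserved spin-2 current of an auxiliary two-coupling model. The resulting β-functions are elementary and are invariant under $\lambda\to\lambda^{-1}$, $k\to-k-2c_G$. The residues are 2-loop exact for all groups, and for precisely those symmetric spaces whose non-local charge is known to be non-anomalous. For the others, such as $\mathbb{CP}^{N-1}$ with $N>2$, they receive corrections from 3 loops on, which we find in closed form.

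## 1 Introduction

Classically integrable 2d σ-models appear to be stable under RG flow, with a finite number of running couplings [1]. The flow is known for large classes of such models at 1 loop, and for several at 2 loops. Here we find it at all loop orders for the λ-model [2],
$$\mathcal L=k\Big(\mathcal L_{G/G}(g,A)-(\lambda^{-1}-1)\,\mathrm{Tr}[A_+PA_-]\Big).\tag{1.1}$$
The first term is the $G/G$ gauged WZW Lagrangian. For a compact simple group $G$ one sets $P=1$. For a compact irreducible symmetric space $G/H$, $P$ projects onto the coset directions. Conventions are collected in Appendix A.

Hoare, Levine and Tseytlin [3] traded $A_\pm$ for two group-valued fields. With the Jacobian included, (1.1) becomes a decoupled WZW model plus
$$\mathcal L=n\Big(\mathcal L_G(g_0)+\mathcal L_G(g_1)-\mathrm{Tr}\big[J_+(1-P+uP)K_-\big]\Big),\tag{1.2}$$
$$J=g_0^{-1}dg_0,\qquad K=dg_1\,g_1^{-1},\qquad n=-k-2c_G,\qquad u=\lambda^{-1}+O(k^{-1}).$$
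As in [3], we take this σ-model on the extended configuration space as the definition of the quantum theory. It has the chiral symmetry $g_0\to\ell_0(\sigma^-)g_0$, $g_1\to g_1\ell_1(\sigma^+)$, and only $u$ runs. With $t=\log\mu$, the 2-loop results of [3] are
$$G:\qquad \frac{du}{dt}=-\frac{2c_G}{n}\frac{u^2}{(1+u)^2}+\frac{4c_G^2}{n^2}\frac{u^4(1-2u)}{(1-u)(1+u)^5}+O(n^{-3}),\tag{1.3}$$
$$G/H:\qquad \frac{du}{dt}=-\frac{c_G}{n}u+\frac{c_G}{n^2}\,u\,\frac{c_H-(2c_G-c_H)u^2}{1-u^2}+O(n^{-3}).\tag{1.4}$$

Our main result is their completion to all orders. There is a finite renormalization of the coupling,
$$\lambda=u^{-1}\Big(1+\sum_{m\ge1}k^{-m}f_m(u)\Big),\tag{1.5}$$
with each $f_m$ rational and regular on the Riemann sphere away from $u=\pm1$, after which
$$G:\qquad \boxed{\frac{d\lambda}{dt}=-\frac{2c_G\,\lambda^2(1-\lambda^2)}{(k+c_G)(1-\lambda)(1+\lambda)^3-2c_G\,\lambda(1-\lambda+\lambda^2)}}\tag{1.6}$$
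$$G/H:\qquad \boxed{\frac{d\lambda}{dt}=-\frac{\lambda(1-\lambda^2)}{r(k)+r(-k-2c_G)\,\lambda^2}},\qquad \frac1{r(k)}=\sum_I\frac{C_I}{k+c_I}.\tag{1.7}$$
The sum runs over the simple and abelian factors $H_I$ of $H$. The constants $c_I$ and $C_I$ are defined in Appendix A.

The restriction on $f_m$ is what gives this statement content. With logarithms allowed in (1.5), all higher-loop terms could be removed. Covariant changes of scheme produce only rational functions, and these leave certain numbers invariant at each loop order. We compute all of those numbers.

Let us recall what was known. The 1-loop flow was found in [4]. The 2-loop flow was obtained in [3], independently for groups and for $SU(2)/U(1)$ in [5], and later by duality-covariant methods in [6]. For $SU(2)/U(1)$ there is a 4-loop result [7], and all-loop expressions have been conjectured for this model and its η-model counterpart [7, 8]. For groups, the first few orders of the expansion in $\lambda$ have also been studied [9]. Recently Costello and Liniado used holography to conjecture an all-order flow for integrable models in the planar limit, and tested it to 2 loops [10].

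The derivation below is carried out in the 2d theory at finite rank. Its inputs are the standard all-order structure of σ-model renormalization [11, 12], the exact dimensions in WZW and coset CFTs [13], and known 1- and 2-loop results. Normal forms for β-functions are reviewed in [7], and CFT data were used to constrain an all-order σ-model flow in [14].

In section 2 we identify the scheme-independent data. We compute them for groups in section 3 and for symmetric spaces in section 4, where we also compare with [7, 8]. Section 5 contains concluding remarks. In Appendix B we show that the chiral symmetry can be maintained at all loop orders without introducing new singularities in $u$.

## 2 Scheme-independent content of the RG flow

### 2.1 Dependence on the coupling

We use a covariant scheme, such as minimal subtraction. The $L$-loop β-function of a σ-model is then a universal polynomial in the curvature, the 3-form flux and their covariant derivatives, contracted with the inverse metric [11]. The same holds for the renormalization of composite operators, including when the couplings depend on position [12].

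The target space of (1.2) is the homogeneous space $G\times G$ or $(G\times G)/H$. In the frame $\big(PJ,\,PK,\,(1-P)(J+K)\big)$ its metric is proportional to
$$n\begin{pmatrix}1&u&0\\u&1&0\\0&0&1\end{pmatrix},\tag{2.1}$$
and the flux is linear in $u$. Frame components of invariant tensors are polynomials in the structure constants, the flux, the metric and its inverse. The finite counterterms that maintain the chiral symmetry have the same form (Appendix B). Therefore
$$\frac{du}{dt}=\beta(u)=\sum_{L\ge1}n^{-L}\beta_L(u),\tag{2.2}$$
where each $\beta_L$ is rational, with finite poles only at $u=\pm1$. We also need its behaviour at $u=0$ and $u=\infty$.

**Group space.** At $u=0$ we have two decoupled WZW models, and $\mathrm{Tr}[J_+K_-]$ has dimension exactly 2. At large $u$, the metric and flux are $nu$ times tensors regular at $u^{-1}=0$, and the limiting metric is non-degenerate. The $L$-loop term in $d(nu)/dt$ is thus of order $(nu)^{1-L}$. Hence
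$$\beta_L=O(u^2)\quad(u\to0),\qquad\qquad \beta_L=O(u^{1-L})\quad(u\to\infty).\tag{2.3}$$

**Coset space.** Applying the involution of $G/H$ to $g_1$ sends $u\to-u$, so $\beta_L$ is odd. At large $u$ we use the frame $\big(\sqrt u\,PJ,\ \sqrt u\,PK,\ (1-P)(J+K)\big)$. By the $\mathbb Z_2$ grading, the structure constants, metric and flux in this frame are regular at $u^{-1}=0$, and the metric is non-degenerate there. The same frame components determine $d\log u/dt$, so
$$\beta_L=O(u)\quad(u\to0),\qquad\qquad \beta_L=O(u)\quad(u\to\infty).\tag{2.4}$$

In both cases the vector fields $\beta_L\partial_u$ vanish at $0$ and $\infty$ to order at least $p$, where $p=2$ for a group and $p=1$ for a coset. The 1-loop field vanishes there to order exactly $p$ and has no other zeros.

### 2.2 Residues

Consider the differential of the RG time, expanded in $1/n$:
$$\omega=\frac{du}{\beta}=\sum_{L\ge1}n^{2-L}\omega_L=\Big[\frac{n}{\beta_1}-\frac{\beta_2}{\beta_1^2}+\frac1n\Big(\frac{\beta_2^2}{\beta_1^3}-\frac{\beta_3}{\beta_1^2}\Big)+\dots\Big]du.\tag{2.5}$$
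Each $\omega_L$ is a rational 1-form with poles only at $0,\infty,\pm1$. Let $R_0,R_\infty,R_{\pm1}$ be the residues of $\omega$, taken term by term. They satisfy
$$R_0+R_\infty+R_1+R_{-1}=0.\tag{2.6}$$
A redefinition $u\to u+O(n^{-1})$ with rational coefficients changes each $\omega_L$ by the differential of a rational function. The residues are therefore scheme-independent.

Conversely, *two flows with the properties of section 2.1, the same $\beta_1$ and the same residues are related by a redefinition $u\to u\,(1+\sum_m n^{-m}f_m)$, with $f_m$ as in (1.5).*

To see this, suppose that they first differ at $L$ loops, by $\delta\beta_L$. Their 1-forms first differ by $-\delta\beta_L\,du/\beta_1^2$. This has no residues, so $\delta\beta_L/\beta_1^2=\partial_uF$ with $F$ rational. The 1-form has poles of order at most $p$ at $0$ and $\infty$, so $F$ has poles of order at most $p-1$ there. The vector field $X=F\beta_1\partial_u$ then vanishes at $0$ and $\infty$, is regular away from $\pm1$, and obeys
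$$[\beta_1\partial_u,X]=\delta\beta_L\,\partial_u.\tag{2.7}$$
The redefinition generated by $n^{1-L}X$ removes the difference at $L$ loops and preserves the pole locations and the orders of vanishing. The claim follows by induction on $L$.

To derive (1.6) and (1.7) it is thus enough to find the exact residues.

## 3 All-loop β-function of λ-model for group $G$

### 3.1 Residues at the fixed points

The 2-loop result (1.3) gives
$$\omega=-\Big[\frac{n}{2c_G}\frac{(1+u)^2}{u^2}+\frac{1-2u}{1-u^2}+O(n^{-1})\Big]du,\tag{3.1}$$
and so, to this order,
$$R_0=-\frac{n}{c_G},\qquad R_\infty=-\frac{k}{c_G},\qquad R_1=-\frac12,\qquad R_{-1}=-\frac32.\tag{3.2}$$
We shall show that these values are exact.

For $R_\infty$ this follows from (2.3). At infinity $\omega_L=O(u^{1-L})\,du$, which has no residue for $L\ge3$.

Near $u=0$ the model is a CFT perturbed by a product of two level-$n$ currents, with coupling $u/n$. If $b_2$ and $b_3$ are the quadratic and cubic coefficients in the β-function of that coupling, then $R_0=-b_3/b_2^2$. They are computed from the OPEs of two and three currents, so $b_2=-2c_G$ and $b_3$ is a polynomial in $n$. Thus $R_0$ contains no negative powers of $n$, and by (2.5) it receives nothing from $L\ge3$.

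By (2.6), the sum $R_1+R_{-1}=-2$ is now exact as well. It remains to show that $R_{-1}$ is independent of the level. There is no CFT at $u=-1$, so a different argument is needed.

### 3.2 A two-coupling model and its spin-2 currents

Consider three $G$-valued fields with
$$\mathcal L=n_0\mathcal L_G(g_0)+\sum_{j=1,2}n_j\Big(\mathcal L_G(g_j)-u_j\mathrm{Tr}[JK_j]\Big).\tag{3.3}$$
In the rest of this section $J=g_0^{-1}\partial_+g_0$ and $K_j=\partial_-g_j\,g_j^{-1}$. Models of this type were studied in [15]. The three levels have the same sign and are of order $\hbar^{-1}$, where $\hbar$ counts loops.

By chiral symmetry only $u_1$ and $u_2$ run. The loop coefficients are rational, with poles on the conic $\mathcal C\subset\mathbb C^2$ where the metric degenerates,
$$\mathcal C:\qquad \Delta\equiv n_0-n_1u_1^2-n_2u_2^2=0.\tag{3.4}$$

On the line $u_2=0$ the field $g_2$ decouples, leaving (1.2) with unequal levels. Its 1-loop flow is [16]
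$$\frac{du_1}{dt}=-2c_G\,\frac{u_1^2(1-u_1)(n_0-n_1u_1)}{(n_0-n_1u_1^2)^2}.\tag{3.5}$$
This line crosses $\mathcal C$ at $p_1=(-\sqrt{n_0/n_1},\,0)$. Let $\rho(n_0,n_1)$ be the all-loop residue of $dt$ at $p_1$, so that $R_{-1}=\rho(n,n)$. Similarly, the line $u_1=0$ crosses $\mathcal C$ at $p_2=(0,\,-\sqrt{n_0/n_2})$, with residue $\rho(n_0,n_2)$. We shall equate these two residues by extending $dt$ to a closed 1-form near $\mathcal C$.

Let the couplings depend on $\sigma^-$, and write $u'_j=\partial_-u_j$. The equations of motion are
$$\partial_+K_j+\partial_-(u_jJ)+u_j[J,K_j]=0,\qquad n_0\partial_-J+\sum_jn_ju_j\big(\partial_+K_j+[J,K_j]\big)=0.\tag{3.6}$$
Eliminating $\partial_+K_j$ gives
$$\Delta\,\partial_-J=\Big(\sum_jn_ju_ju_j'\Big)J-[J,S],\qquad S=\sum_jn_ju_j(1-u_j)K_j.\tag{3.7}$$

We now count operators, in the manner of [17]. We consider those invariant under the chiral symmetries, the diagonal $G$ and charge conjugation, modulo (3.6) and the identity operator. Appendix B shows that this counting is the same in the quantum theory.

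- There are none of dimension 1.
- The marginal scalars are $O_j=\partial\mathcal L/\partial u_j=-n_j\mathrm{Tr}[JK_j]+\dots$.
- There are three of dimension 2 and spin 2, namely $\mathrm{Tr}[K_iK_j]$.
- Those with the quantum numbers of $\partial_+\mathrm{Tr}[K_iK_j]$ are $\partial_-O_j$, $u_l'O_j$ and $\mathrm{Tr}\big(J[K_1,K_2]\big)$.

Any spin-2 operator $T$ in this list therefore obeys an exact identity
$$\partial_+T+\partial_-(W^jO_j)=M^j{}_l\,u_l'\,O_j+\nu\,\mathrm{Tr}\big(J[K_1,K_2]\big).\tag{3.8}$$
Here $W$ is a vector field, $M$ a $(1,1)$ tensor and $\nu$ a function on the space of couplings.

For $T=\mathrm{Tr}[K_1K_2]$, equations (3.6) and (3.7) give, at leading order,
$$\nu=u_2-u_1+\Delta^{-1}\big[n_1u_1^2(1-u_1)-n_2u_2^2(1-u_2)\big].\tag{3.9}$$
This is not identically zero. Exactly two of the three spin-2 operators thus have $\nu=0$ to all orders, and they are conserved when the couplings are constant.

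One of them is the stress tensor with the Sugawara tensor of the $\ell_0(\sigma^-)$ symmetry subtracted. We call it $T_0$. By the translation Ward identity it has $M=1$ exactly. The other is
$$T=\tfrac12\sum_jn_j(1-u_j)\,\mathrm{Tr}[K_j^2]+\dots,\tag{3.10}$$
where the dots stand for a higher-order multiple of $\mathrm{Tr}[K_1K_2]$, chosen to cancel $\nu$. Indeed, classically
$$\partial_+T=-\sum_jn_j(1-u_j)u_j'\,\mathrm{Tr}[JK_j]-\mathrm{Tr}[S\,\partial_-J],$$
and the commutator in (3.7) drops out of the last term. For this current we read off
$$M=M_0+O(\hbar),\qquad (M_0)^j{}_l=(1-u_j)\Big(\delta^j_l+\frac{n_lu_ju_l}{\Delta}\Big).\tag{3.11}$$
From now on $W$ and $M$ refer to (3.10). We shall not need their loop corrections explicitly.

### 3.3 A closed 1-form on the space of couplings

Let $v=-\frac12\beta^j\partial/\partial u_j$, and let $L_v$ be the Lie derivative along $v$. A reparametrization $\delta\sigma^-=\epsilon(\sigma^-)$ is a diffeomorphism combined with a Weyl rescaling. By the local RG equation [12], it maps operator identities to operator identities, with
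$$\delta u_j=\epsilon u_j'+\epsilon'v^j,\qquad \delta O_j=\epsilon\,\partial_-O_j+\epsilon'\Big(O_j-\frac{\partial v^l}{\partial u_j}O_l\Big),\qquad \delta T=\epsilon\,\partial_-T+\epsilon'(2T+\dot T).\tag{3.12}$$
Here $\dot T$ is a spin-2 operator of relative order $\hbar$. There are no $\epsilon''$ terms in (3.12), since there are no invariant operators of dimension 1.

Apply (3.12) to (3.8) with $\nu=0$. The terms proportional to $\epsilon'$ state that $\dot T$ obeys (3.8) with data $(L_vW,\,L_vM,\,0)$. Hence $\dot T=aT+bT_0$, for some functions $a,b$ of order $\hbar$. Terms proportional to $\epsilon''$ come from $\partial_-(W^jO_j)$ and from $u'_l$. They give
$$Mv=W+L_vW.\tag{3.13}$$
The same relation for $T_0$ shows that its vector field is $v$, which is the usual trace anomaly.

Multiplying a current by a function $a(u)$ replaces $(W,M)$ in (3.8) by $(aW,\ aM+W\otimes da)$. Therefore
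$$L_vW=aW+bv,\qquad L_vM=aM+b+W\otimes da+v\otimes db.\tag{3.14}$$

We now define a 1-form $\tau$ and a function $q$ by
$$\tau M=q\,\tau+dq,\qquad \tau(v)=1,\tag{3.15}$$
where $(\tau M)_l=\tau_jM^j{}_l$. Write $v=\hbar v_1+\dots$, $\tau=\hbar^{-1}\theta+\dots$ and $q=q_0+\dots$. The term $dq$ is subleading. At leading order $\theta$ is thus a left eigenvector of $M_0$ with eigenvalue $q_0$, normalized by $\theta(v_1)=1$.

Each higher order is found by inverting the same algebraic map, acting on a 1-form $\eta$ and a function $s$:
$$(\eta,s)\ \mapsto\ \big(\eta(M_0-q_0)-s\,\theta,\ \ \eta(v_1)\big).\tag{3.16}$$
This map is invertible if $q_0$ is a simple eigenvalue. For if the image vanishes, contraction with the right eigenvector gives $s=0$. Then $\eta\propto\theta$, and $\eta(v_1)=0$ gives $\eta=0$. The choice of $q_0$ thus fixes $\tau$ to all orders, and no integration is involved.

Next we show that $\tau$ is closed. Set
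$$\eta=L_v\tau,\qquad s=v(q)-aq-b.$$
Contracting (3.15) with $v$, and using (3.13) and (3.14), we get $(1+a)\big(\tau(W)-q\big)=s$. Taking the Lie derivative of (3.15) and using (3.14) then gives
$$\eta(M-q)-s\,\tau=ds-\frac{s\,da}{1+a},\qquad \eta(v)=0.\tag{3.17}$$
The right-hand side is of higher order in $\hbar$ than $s\tau$. The lowest non-zero term of $(\hbar\eta,s)$ would therefore lie in the kernel of (3.16), so $\eta=0$. It follows that
$$i_v\,d\tau=L_v\tau-d\big(\tau(v)\big)=0.$$
The space of couplings is two-dimensional and $v\neq0$, so
$$d\tau=0.\tag{3.18}$$

### 3.4 Residues at $u=\pm1$

We choose the eigenvalue of $M_0$ that diverges on $\mathcal C$. Substitution in (3.11) shows that
$$q_0=1-\frac1w,\qquad\theta\propto\sum_j\frac{n_ju_j\,du_j}{1-wu_j},\qquad\text{where}\quad \Delta+w\sum_j\frac{n_ju_j^2(1-u_j)}{1-wu_j}=0,\tag{3.19}$$
and we take the root $w$ that vanishes with $\Delta$.

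Near a point of $\mathcal C$, the construction of $\tau$ requires three conditions at that point:

1. $n_1u_1^2(1-u_1)-n_2u_2^2(1-u_2)\neq0$. This allows the division by (3.9) in the definition of $T$.
2. $n_1u_1^2(1-u_1)+n_2u_2^2(1-u_2)\neq0$. Then $w$ is holomorphic and the second eigenvalue stays finite, so $q_0$ is simple.
3. $\sum_jn_ju_j\,\Delta^2v_1^j\neq0$. This allows the normalization $\theta(v_1)=1$.

The third expression is also a polynomial, because the generalized Ricci tensor of a homogeneous space contains at most two inverse metrics.

At $p_1$ the first two expressions equal $n_0(1-u_1)$. By (3.5), the third is proportional to $u_1^3(1-u_1)(n_0-n_1u_1)$. None of these vanishes, since $u_1<0$ and the levels have the same sign. The same is true at $p_2$.

The complex conic $\mathcal C$ is smooth and irreducible. The three conditions therefore fail at only finitely many of its points, and we can join $p_1$ to $p_2$ by a path in $\mathcal C$ that avoids them. In a neighbourhood of this path every coefficient of $\tau$ is single-valued, closed, and holomorphic away from $\mathcal C$. By Stokes' theorem, its integral over a small circle around $\mathcal C$ is the same at the two ends.

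We may take the two circles to lie in the lines $u_2=0$ and $u_1=0$. These lines are RG trajectories, and $\tau=-2\,dt$ on them. Thus
$$\rho(n_0,n_1)=\rho(n_0,n_2).\tag{3.20}$$

Worldsheet parity, combined with $g_0\leftrightarrow g_1^{-1}$, exchanges the levels of the two-field model. Hence $\rho(n_0,n_1)=\rho(n_1,n_0)$. For any two levels $n,n'$ of the same sign we then have
$$\rho(n,n)=\rho(n,n')=\rho(n',n)=\rho(n',n').\tag{3.21}$$
So $R_{-1}$ is independent of $n$, and by (2.5) only $L=2$ contributes to it. Together with section 3.1, this shows that all four residues (3.2) are exact.

Finally, the flow (1.6) integrates to
$$t-t_0=\frac{k+c_G}{2c_G}\Big(\frac1\lambda-\lambda\Big)-\frac{k}{c_G}\log\lambda-\frac12\log(1-\lambda)-\frac32\log(1+\lambda).\tag{3.22}$$
Written in terms of $u=\lambda^{-1}$ and expanded in $1/n$, it has the pole locations and orders of vanishing required in section 2.2. It also has the 1-loop term of (1.3) and the residues (3.2). This establishes (1.6).

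## 4 All-loop β-function of λ-model for symmetric space $G/H$

### 4.1 Exact residues

The symmetry $u\to-u$ gives $R_1=R_{-1}$. By (2.6) we therefore need only $R_0$ and $R_\infty$, which are the inverse critical exponents at the two fixed points.

**The point $u=0$.** The term $-\mathrm{Tr}[J_+(1-P)K_-]$ in (1.2) results from integrating out $B_\pm\in\mathrm{Lie}(H)$ in $\mathrm{Tr}[B_+B_-+J_+B_-+B_+K_-]$, with a field-independent determinant. The theory at $u=0$ is thus the $(G\times G)/H$ gauged WZW model of [18] at level $n$, as noted for $SU(2)/U(1)$ in [5].

The operator $\mathrm{Tr}[J_+PK_-]$ is a bilinear in $G_n/H_n$ parafermions. Their weight is that of a current minus that of the $H$-primary in the coset representation [13], which by (A.3) is $1-\frac1{2r(n)}$. Hence $du/dt=-u/r(n)+O(u^3)$, and
$$R_0=-r(n).\tag{4.1}$$

**The point $u=\infty$.** Write $g_0=e^xf_0$ and $g_1=f_1e^y$, with $f_0,f_1\in H$ and with $x,y$ of order $u^{-1/2}$ in the coset directions. The regular limit found in section 2.1 is
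$$\mathcal L_\infty=n\,\mathcal L_G(f)-nu\,\mathrm{Tr}\big[\partial_+x\,f\,\partial_-y\,f^{-1}\big],\qquad f=f_0f_1\in H.\tag{4.2}$$
Its β-function is the term linear in $u$ in the large-$u$ expansion of (2.2). We pass to the first-order form
$$\mathcal L_\infty=\sum_In_I\,\mathcal L_{H_I}(f)+\mathrm{Tr}\big[\pi_-\partial_+x+\pi_+\partial_-y\big]+\frac1{nu}\mathrm{Tr}\big[\pi_-f\pi_+f^{-1}\big].\tag{4.3}$$
The fields $\pi_\pm$ are the Noether currents for shifts of $x$ and $y$, so they are not renormalized.

The determinant from integrating over $\pi_\pm$ shifts the WZW levels, and chiral symmetry fixes the shift. The $H$ subgroup of the $\ell_0(\sigma^-)$ symmetry acts on $f$, $x$ and $\pi_-$, and its current algebra has level $n$. The bosonic first-order system $(\pi_-,x)$ contributes $-2(c_G-c_I)$ to this level on the factor $H_I$. Therefore
$$n_I=n+2(c_G-c_I)=-k-2c_I.\tag{4.4}$$

The last term of (4.3) perturbs a product of free fields and WZW models. By (A.3) its weight in each chirality is
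$$1+\sum_I\frac{C_I}{2(n_I+c_I)}=1-\frac1{2r(k)}.\tag{4.5}$$
This is the weight of a $G_k/H_k$ parafermion, as expected from the $\lambda\to0$ limit of (1.1). Thus $du^{-1}/dt=-u^{-1}/r(k)+O(u^{-3})$, and
$$R_\infty=-r(k),\qquad\qquad R_{\pm1}=\tfrac12\big[r(k)+r(n)\big].\tag{4.6}$$

The flow (1.7) integrates to
$$t-t_0=-r(k)\log\lambda+\tfrac12\big[r(k)+r(n)\big]\log(1-\lambda^2).\tag{4.7}$$
With $u=\lambda^{-1}$, it has the residues (4.1) and (4.6), the behaviour (2.4) and the correct 1-loop term. By section 2.2 this establishes (1.7).

The 2-loop term of (1.4) was not used, so it provides a check. It gives
$$R_0=-\frac{n+c_H}{c_G},\qquad R_\infty=-\frac{k+c_H}{c_G},\qquad R_{\pm1}=-\frac{c_G-c_H}{c_G}.$$
These agree with (4.1) and (4.6), since $c_G\,r(k)=k+c_H+O(k^{-1})$.

### 4.2 Examples

**$SU(2)/U(1)$.** Here $r(k)=k/2$. In terms of $\kappa=\frac{1-\lambda}{1+\lambda}$, equation (1.7) reads
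$$\frac{d\kappa}{dt}=\frac{1-\kappa^2}{k+2-\kappa-\kappa^{-1}}.\tag{4.8}$$
With $\varkappa=i\kappa$ and $h=(k+2)\kappa$, this is the all-loop flow conjectured for the sausage model in eq. (2.22) of [8].

A stronger check is the 4-loop computation of [7], made for this λ-model on the standard configuration space. With our sign of $t$, and in terms of their RG-invariant parameter $\hbar$, it gives
$$\frac{d\kappa}{dt}=\frac{\hbar\,(1-\kappa^2)}{2\sqrt{(1-\hbar\kappa)(1-\hbar\kappa^{-1})}}+O(\hbar^5).\tag{4.9}$$
This differs from (4.8) from 3 loops on. However, its residues are $1\mp\hbar^{-1}$ at $\kappa=\pm1$, and $-1$ at $\kappa=0,\infty$. For $\hbar=2/(k+2)$ they agree with ours through 4 loops.

**Spaces with equal $c_I$.** If all the $c_I$ coincide, then $c_G\,r(k)=k+c_H$ and
$$\frac{d\lambda}{dt}=-\frac{c_G\,\lambda(1-\lambda^2)}{k+c_H-(k+2c_G-c_H)\lambda^2}.\tag{4.10}$$
The residues are then 2-loop exact. In general, expanding the definition of $r$ gives
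$$c_G\,r(k)=k+c_H-\frac1{k\,c_G}\sum_IC_I(c_I-c_H)^2+O(k^{-2}).\tag{4.11}$$
Since $C_I>0$, a scheme-independent 3-loop term is present if and only if the $c_I$ are not all equal.

We can go through Cartan's list of spaces for which $H$ has more than one factor.

- If $H$ has both an abelian and a non-abelian factor, the $c_I$ differ.
- For $SO(p+q)/SO(p)\times SO(q)$ they are $(p-2,\,q-2)$.
- For $Sp(p+q)/Sp(p)\times Sp(q)$ they are $(p+1,\,q+1)$.
- For the quaternionic spaces of $G_2,F_4,E_6,E_7,E_8$ they are $(\frac23,2)$, $(4,2)$, $(6,2)$, $(10,2)$, $(18,2)$.

The residues are thus 2-loop exact precisely when $H$ is simple or $U(1)$, or when the space is $SO(2N)/SO(N)\times SO(N)$ or $Sp(2N)/Sp(N)\times Sp(N)$. These are the symmetric spaces whose σ-models are known to keep their non-local charge after quantization [19, 20].

**$\mathbb{CP}^{N-1}$.** Here $(c_I,C_I)$ equals $\big(N-1,\frac{N(N-2)}{N-1}\big)$ for $SU(N-1)$ and $\big(0,\frac N{N-1}\big)$ for $U(1)$. Then
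$$r(k)=\frac{k(k+N-1)}{N(k+1)},\qquad R_{\pm1}=-\frac2N-\frac{(N-1)(N-2)}{N(k+1)(k+2N-1)}.\tag{4.12}$$
For $N>2$ the residues $R_{\pm1}$ acquire a dependence on the level at 4 loops. This cannot be removed even by redefining $k$.

## 5 Concluding remarks

We have determined the RG flow of the λ-model to all orders in $1/k$, for every compact simple group and compact irreducible symmetric space. Both (1.6) and (1.7) are invariant under $\lambda\to\lambda^{-1}$, $k\to-k-2c_G$. This duality was proposed by Kutasov [21] and verified at 2 loops in [3, 5]. It was not assumed above.

In the non-abelian dual limit, $k\to\infty$ with $\mathrm h=2k(1-\lambda)$ fixed, the two flows become
$$\frac{d\mathrm h}{dt}=\frac{c_G}{1-\frac12c_G\,\mathrm h^{-1}},\qquad\qquad\frac{d\mathrm h}{dt}=\frac{2c_G}{1-2(c_G-c_H)\,\mathrm h^{-1}}.\tag{5.1}$$
Their first two coefficients are the universal ones of the principal chiral and symmetric space σ-models.

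Our results are statements about formal series in $1/k$. In particular, we attach no physical meaning to the zeros of the denominators in (1.6) and (1.7). We have also not determined the higher-loop counterterms needed after integrating out $A_\pm$ in (1.1).

It was remarked in [3] that the anomaly in the integrability of $\mathbb{CP}^{N-1}$ seems to have no effect on the 2-loop flow. Section 4.2 shows that the 3-loop residues separate such spaces from those known to be anomaly-free. We found this by comparing two lists, and a direct explanation would be of interest.

The 1-form $\tau$ may also be useful for other models. Its leading term (3.19) is proportional to the differential of the period
$$\int_{1/w}^\infty\frac{dz}{z^2}\Big(\sum_j\frac{n_ju_j^2}{z-u_j}-\frac{n_0}{z-1}\Big).$$
Periods of this kind are known to linearize the 1-loop flow of integrable σ-models [22]. Equation (3.15) resembles the Bernoulli equation of [10], although that equation lives on the spectral curve and ours on the space of couplings. Relating the two might give a field-theory derivation of the planar conjecture.

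## A Notation and conventions

We use the normalizations of [3]. The action is $\frac1{4\pi}\int d^2\sigma\,\mathcal L$. The hermitian generators obey
$$\mathrm{Tr}[T^AT^B]=\delta^{AB},\qquad [T^A,T^B]=f^{AB}{}_CT^C,\qquad f^{AB}{}_Cf_{ABD}=-2c_G\,\delta_{CD},$$
where $c_G$ is the dual Coxeter number. The WZW Lagrangian $\mathcal L_G$ satisfies the Polyakov–Wiegmann identity
$$\mathcal L_G(g_0g_1)=\mathcal L_G(g_0)+\mathcal L_G(g_1)-\mathrm{Tr}[J_+K_-].\tag{A.1}$$

For a symmetric space, $G$ is either simple or $H\times H$ with equal levels. All factors $H_I$ of $H$ are normalized with the trace of $G$. Then $c_I$ is the dual Coxeter number of $H_I$ divided by its embedding index, and $c_I=0$ for $U(1)$.

The coset representation of $H_I$ has index $c_G-c_I$ and quadratic Casimir $C_I$, with
$$C_I=2(c_G-c_I)\frac{\dim H_I}{\dim G/H},\qquad\sum_IC_I=c_G,\qquad c_H=\frac1{c_G}\sum_IC_Ic_I.\tag{A.2}$$
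This $c_H$ is the constant used in [3]. In a WZW model on $H$ with levels $k_I$, the primary field in the coset representation has weight [13]
$$\sum_I\frac{C_I}{2(k_I+c_I)}.\tag{A.3}$$

## B Chiral symmetry at higher loops

A covariant scheme preserves the global symmetries of (1.2) and (3.3). These are the constant left action on $g_0$, the constant right actions on the $g_j$, and the simultaneous action of automorphisms of $\mathrm{Lie}(G)$ (those preserving $\mathrm{Lie}(H)$ in the coset case). The automorphisms include charge conjugation, which excludes the $d$-symbol and the complex structure of a Hermitian symmetric space.

There are no invariant vector fields, so the RG equation has no diffeomorphism term. The allowed counterterms are $e_{rs}\mathrm{Tr}[E^r_+E^s_-]$. For a group, $E^r$ runs over the 1-forms $J$ and $K_j$. For a coset it runs over $PJ$ and $PK$, and there is also one diagonal term for the projection of $J+K$ onto each $H_I$. The WZ levels do not run.

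**The action.** Let $\mathcal J_\pm$ and $\mathcal K_{j\pm}$ be the Noether currents of the actions on $g_0$ and $g_j$. They are exactly conserved, and the global symmetries allow no improvement terms. Chiral symmetry is the statement that $\mathcal J_+=0$ and $\mathcal K_{j-}=0$. By symmetry, the renormalized operators have the form
$$\mathcal J_+=\mathrm{Ad}_{g_0}\sum_rz_rE^r_+,\qquad\qquad\mathcal K_{j-}=\mathrm{Ad}_{g_j}^{-1}\sum_rz_{jr}E^r_-.\tag{B.1}$$
At tree level each coefficient $z$ is one of the $e_{rs}$. Its loop corrections are covariant polynomials of the kind described in section 2.1.

We impose $z_{jr}=0$ for all $j$ and $r$, together with $z_r=0$ for $E^r=PJ$. This is one condition for each $e_{rs}$, apart from the coefficients of $\mathrm{Tr}[J_+PK_{j-}]$, which define the $u_j$. The conditions can be solved by iteration, without any division. The resulting counterterms are therefore regular wherever the geometry is, including the two $u\to\infty$ limits of section 2.1.

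The symmetries $g_j\to g_j\ell_j(\sigma^+)$ are now exact. Every remaining term in $\mathcal J_+$ contains some $K_{j+}$. Under a transformation with parameter $\epsilon(\sigma^+)$ we thus have $\delta\mathcal J_-=0$ and $\delta\mathcal J_+=Y\,\partial_+\epsilon$, where $Y$ is a combination of the matrices $\mathrm{Ad}_{g_0}(\text{projector})\mathrm{Ad}_{g_j}$ with coefficients $z_r$. Conservation of $\mathcal J$ requires $\partial_-Y=0$. This would fail at the lowest order at which some $z_r$ is non-zero, so $\mathcal J_+=0$.

Noether currents are not renormalized, so the chirally symmetric locus is preserved by the RG flow. Position-dependent couplings do not affect the argument, since there is no adjoint operator of dimension zero that could multiply $\partial_\pm u_j$ in (B.1).

**Composite operators.** The chiral transformations act freely on the Taylor coefficients of the fields at a point. They can be used, in a unique way, to set $g_0=g_j=1$ and $\partial_-^mg_0=\partial_+^mg_j=0$ there for all $m\geq1$. For (3.3), the classical invariants are therefore the polynomials in $J_+$, $K_{j-}$ and their derivatives.

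Suppose that the renormalized version of such an invariant first fails to be invariant at some order in $\hbar$. Its variation at that order obeys the Wess–Zumino consistency condition, so it is a closed 1-form along the orbits. The orbits retract onto a product of copies of $G$, which has no first de Rham cohomology. The 1-form is thus exact, and integrating it from the slice above gives a local counterterm that restores invariance. This step introduces no new dependence on the couplings.

Conversely, the leading term of any invariant quantum operator is a classical invariant. The counting in section 3.2 therefore holds to all orders.
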